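\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[letterpaper,textwidth=6.35in,textheight=9.25in,centering]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{itemsep=1pt,label={\textnormal{(\roman*)}}}
\setlist[enumerate,2]{itemsep=1pt,label={\textnormal{(\alph*)}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
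\newcommand{\br}[1]{\langle #1\rangle}

\title[Isolated singularities for the fractional $p$-Laplacian]{Isolated singularities of fractional $p$-Laplace equations with absorption and Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the isolated singularities of nonnegative weak solutions of
\[
(-\Delta_p)^su-\mu\frac{u^{p-1}}{|x|^{sp}}+u^q=0
\]
for all $N\ge2$, $0<s<1$, $1<p<N/s$, $q>p-1$, and all real $\mu$ other than the sharp Hardy constant. No symmetry, pointwise growth bound or finite energy is assumed. For $\mu=0$ we obtain the nonlocal form of the theorems of V\'azquez--V\'eron and Friedman--V\'eron: a nonremovable singularity is asymptotic either to a multiple of the fundamental solution or to an explicit self-similar solution. In contrast with the local case, the second possibility requires $q>(p-1)(1+sp/N)$. For $\mu$ below the Hardy constant we also find all solutions that vanish outside a bounded Lipschitz domain. The proof compares the solution, on annuli, with radial barriers whose exponent varies slowly.
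\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\RN$ be an open set containing the origin. We study the behavior near the origin of the solutions of
\begin{equation}\label{eq:main}
\begin{cases}
(-\Delta_p)^su-\mu\dfrac{u^{p-1}}{|x|^{sp}}+u^q=0&\text{in }\Omega\setminus\{0\},\\[4pt]
u\ge0&\text{in }\RN .
\end{cases}
\end{equation}
Throughout, $N\ge2$, $s\in(0,1)$, $p>1$, $\sigma:=sp<N$, $q>p-1$ and $\mu\in\R$. With $J(t):=|t|^{p-2}t$ and $K(z):=|z|^{-N-\sigma}$, the operator is
\[
Lu(x):=(-\Delta_p)^su(x)=2\,\mathrm{P.V.}\!\int_{\RN}J\big(u(x)-u(y)\big)K(x-y)\dd y .
\]
Solutions are weak solutions that are locally bounded in $\Omega\setminus\{0\}$; see Section \ref{sec:weak}. At the origin we only require
\[
\|u\|_*:=\Big(\int_{\RN}\frac{|u(y)|^{p-1}}{(1+|y|)^{N+\sigma}}\dd y\Big)^{\frac1{p-1}}<\infty,
\]
without which $Lu$ is not defined. We put
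\[
\nu:=q-p+1,\qquad \theta:=\sigma/\nu,
\]
so that the equation is invariant under $u\mapsto\lambda^\theta u(\lambda\,\cdot)$.

For the local equation $-\Delta_pu+u^q=0$ with $1<p<N$, the picture is classical. If $q\ge\frac{N(p-1)}{N-p}$, isolated singularities are removable. This is due to Brezis and V\'eron \cite{BV} for $p=2$ and to V\'azquez and V\'eron \cite{VV} for general $p$. For smaller $q$, V\'eron \cite{V} ($p=2$) and Friedman and V\'eron \cite{FV} proved that a nonremovable singularity of a nonnegative solution is either \emph{weak}, $u\sim k|x|^{-(N-p)/(p-1)}$ for some $k>0$, or \emph{strong}, $u\sim\ell|x|^{-p/\nu}$ with an explicit $\ell$. The semilinear equation with a Hardy potential was analyzed by Guerch and V\'eron \cite{GV}, C\^irstea \cite{Ci}, Wei and Du \cite{WD}, and C\^irstea and F\u{a}rc\u{a}\c{s}eanu \cite{CF}. Bidaut-V\'eron and Chen have studied its quasilinear version.

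In the fractional setting with $p=2$ and $\mu=0$, Chen and V\'eron \cite{CV} constructed weakly and strongly singular solutions. They discovered the exponent $1+2s/N$, below which the weakly singular solutions blow up everywhere as their mass grows. B\^ocher-type theorems for semilinear equations with linear nonlocal operators were obtained recently in \cite{DK,LSX}. Less is known for $p\ne2$. Del Pezzo and Quaas \cite{DQ} studied the fundamental solution, and Kim and Lee \cite{KL} studied removable sets and isolated singularities for $Lu=0$. For finite-energy solutions of the Sobolev-critical equation with Hardy potential, Li, Shen and Wang \cite{LSW} proved sharp two-sided bounds; see \cite{RS} for symmetry and exact asymptotics. To our knowledge, the counterpart of the Friedman--V\'eron theorem for $(-\Delta_p)^s$ has remained open for $p\neq2$. We prove it here, and we allow a Hardy potential.

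The answer is expressed through the action of $L$ on powers \cite{AB,DQ,LSW}. For
\[
a\in\cA:=\Big(-\frac{\sigma}{p-1},\frac N{p-1}\Big)
\]
one has $L|x|^{-a}=\Lambda(a)|x|^{-a(p-1)-\sigma}$ away from the origin, where
\begin{equation}\label{eq:Lambda}
\Lambda(a):=\int_0^\infty\kappa(\tau)J(e^{a\tau}-1)\big(e^{(N-a(p-1))\tau}-e^{\sigma\tau}\big)\dd\tau,
\qquad
\kappa(\tau):=2\int_{\Sph}K(e^\tau e_1-\varpi)\dd\varpi .
\end{equation}
The function $\Lambda$ is largest at $r_H:=(N-\sigma)/p$, and $\cC:=\Lambda(r_H)$ is the sharp constant in the fractional Hardy inequality of Frank and Seiringer \cite{FS}. For $\mu<\cC$, the equation $\Lambda=\mu$ has exactly two roots $\mu_1<r_H<\mu_2$ in $\cA$. For $\mu=0$ they are $0$ and $\frac{N-\sigma}{p-1}$. If $\theta\in\cA$ and $\Lambda(\theta)<\mu$, then $\ell|x|^{-\theta}$ solves \eqref{eq:main} with
\[
\ell:=\big(\mu-\Lambda(\theta)\big)^{1/\nu}.
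\]
We first state the result without potential.

\begin{theorem}\label{thm:FV}
Let $\mu=0$ and let $u$ be a solution of \eqref{eq:main}. Set
\[
q_0:=\frac{(p-1)(N+sp)}{N},\qquad q_1:=\frac{N(p-1)}{N-sp}.
\]
Then exactly one of the following holds.
\begin{enumerate}
\item The singularity is removable: $u$ is a continuous weak solution in all of $\Omega$.
\item $q<q_1$, and $|x|^{\frac{N-sp}{p-1}}u(x)$ has a finite positive limit as $x\to0$.
\item $q_0<q<q_1$, and $|x|^{\frac{sp}{q-p+1}}u(x)\to(-\Lambda(\theta))^{1/\nu}$ as $x\to0$.
\end{enumerate}
\end{theorem}

With a potential, the position of $\theta$ relative to $\mu_1$ and $\mu_2$ decides which behaviors are possible.

\begin{theorem}\label{thm:Hardy}
Let $\mu\ne\cC$ and let $u\not\equiv0$ be a solution of \eqref{eq:main}. All limits below are taken as $x\to0$.
\begin{enumerate}
\item If $\mu<\cC$ and $\theta>\mu_1$, then exactly one of the following holds:
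\begin{enumerate}
\item $|x|^{\mu_1}u(x)$ has a finite positive limit;
\item $\theta>\mu_2$, and $|x|^{\mu_2}u(x)$ has a finite positive limit;
\item $\mu_2<\theta<\frac N{p-1}$, and $|x|^\theta u(x)\to\ell$.
\end{enumerate}
\item If $\mu<\cC$ and $\theta=\mu_1$, then
\begin{equation}\label{eq:log}
|x|^\theta\Big(\log\frac1{|x|}\Big)^{1/\nu}u(x)\to\Big(\frac{\Lambda'(\theta)}{\nu}\Big)^{1/\nu}.
\end{equation}
\item If $\mu<\cC$ and $\theta<\mu_1$, or if $\mu>\cC$, then $\theta<\frac N{p-1}$ and $|x|^\theta u(x)\to\ell$.
\end{enumerate}
\end{theorem}

\begin{remark}
The condition $\theta<\frac N{p-1}$ is equivalent to $q>q_0$, and it has no local counterpart. In particular, if $\mu>\cC$ and $q\le q_0$, then \eqref{eq:main} has no nontrivial solution, however small $\Omega$ is. We do not treat the value $\mu=\cC$, where the two roots coincide.
\end{remark}

Weak and strong singularities occur whenever these theorems allow them, and together with the exterior values they determine the solution. For a bounded Lipschitz set $\Omega$, call $u$ a \emph{Dirichlet solution} if it solves \eqref{eq:main}, vanishes outside $\Omega$, and satisfies $\chi u\in W^{s,p}(\RN)\cap L^\infty(\RN)$ for all $\chi\in C_c^\infty(\RN\setminus\{0\})$.

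\begin{theorem}\label{thm:Dir}
Let $\Omega$ be bounded and Lipschitz, and let $\mu<\cC$. If $\theta\le\mu_2$, the only Dirichlet solution is $0$. If $\theta>\mu_2$, then for each $k\in(0,\infty)$ there is exactly one Dirichlet solution $u_k$ with $|x|^{\mu_2}u_k(x)\to k$, and $u_k$ increases with $k$. Moreover:
\begin{enumerate}
\item if $q>q_0$, the only other nonzero Dirichlet solution is $u_\infty:=\lim_{k\to\infty}u_k$, and $|x|^\theta u_\infty(x)\to\ell$;
\item if $q\le q_0$, there is no other nonzero Dirichlet solution, and $u_k\to\infty$ at every point of $\Omega\setminus\{0\}$ as $k\to\infty$.
\end{enumerate}
\end{theorem}

The arguments used for the local equation and for $p=2$ meet three obstacles.
\begin{enumerate}
\item \emph{The singularity acts at a distance.} The mass of $u^{p-1}$ near the origin is a source term on every annulus. Even the Keller--Osserman bound $u\le C|x|^{-\theta}$ has to take it into account.
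\item \emph{There is no comparison on annuli.} Ordering two functions on two spheres does not order them in between. For $p\ne2$ there is also no Green representation to use instead.
\item \emph{Only pure powers can be computed.} We need barriers that pass from one exponent to another. Some of them must cross the exponent $0$, where their gradient vanishes and $L$ is singular for $p<2$.
\end{enumerate}

We proceed in three steps. First we prove the Keller--Osserman bound by two contact arguments. It yields a Harnack inequality in which $u(x)$ controls both the mass of $u^{p-1}$ inside $B_{|x|}$ and its tail outside.

Next we build the barriers. Put $t=-\log|x|$. For $\psi=e^{\phi(t)}$ we show that $|x|^\sigma\psi^{1-p}L\psi$ equals $\Lambda(\phi'(t))$, up to an error that is linear in the variation of the exponent $\phi'$. The proof uses the inversion formula for radial functions from \cite{LSW}, and the resulting family plays the role of the two-power barriers used there. When such a barrier touches $u$ inside an annulus, the Harnack inequality shows that the complement of the annulus contributes an error that is exponentially small in $t$. The maximum and minimum of $\log u$ on spheres thus behave like a subsolution and a supersolution of the first-order equation
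\[
\Lambda(\phi')-\mu+e^{\nu(\phi-\theta t)}=0 .
\]

Finally, comparison with piecewise linear functions of $t$ identifies the exponent of $u$. A blow-up or a penalization then gives the exact limit.

Section \ref{sec:prelim} contains the background on weak solutions and on $\Lambda$, together with a contact lemma. The three steps occupy Sections \ref{sec:local}, \ref{sec:barriers} and \ref{sec:proofs}. The last of these also treats the Dirichlet problem.

\medskip
\noindent\textbf{Notation.} $B(x,r)$ is an open ball, and $B_r=B(0,r)$. We write $t_\pm=\max\{\pm t,0\}$ and
\[
F(x,u):=\mu|x|^{-\sigma}u^{p-1}-u^q .
\]
The letters $c,C$ denote positive constants, and $A\asymp B$ means $cB\le A\le CB$. Once a solution $u$ is fixed, constants may depend on it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weak solutions}\label{sec:weak}
Let $D\subset\RN$ be open and $f\in L^1_{\rm loc}(D)$. We say that $Lv=f$ in $D$ if $v\in W^{s,p}_{\rm loc}(D)$, $\|v\|_*<\infty$, and
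\[
\br{Lv,\xi}:=\iint_{\R^{2N}}J\big(v(x)-v(y)\big)\big(\xi(x)-\xi(y)\big)K(x-y)\dd x\dd y=\int_Df\xi
\]
for all $\xi\in C_c^\infty(D)$. If $f$ is locally bounded, this extends to all $\xi\in W^{s,p}(\RN)$ with compact support in $D$. The inequalities $Lv\le f$ and $Lv\ge f$ are defined with $\xi\ge0$. A solution of \eqref{eq:main} is a function $u\ge0$ that is locally bounded in $\Omega\setminus\{0\}$ and satisfies $Lu=F(x,u)$ there.

We use two known estimates. Let $Lv=f$ in $B_3$, with $v$ and $f$ bounded in $B_3$. Then
\begin{equation}\label{eq:holder}
\|v\|_{C^{\alpha_0}(B_1)}+[v]_{W^{s,p}(B_1)}\le C\Big(\|v\|_{L^\infty(B_3)}+\|v\|_*+\|f\|_{L^\infty(B_3)}^{1/(p-1)}\Big),
\end{equation}
and, if $v\ge0$ in $\RN$,
\begin{equation}\label{eq:cozzi}
\sup_{B_1}v\le C\Big(\inf_{B_1}v+\|f\|_{L^\infty(B_3)}^{1/(p-1)}\Big).
\end{equation}
Here $\alpha_0>0$ and $C$ depend only on $N,s,p$. The bound on the seminorm is the Caccioppoli inequality. For the other two bounds see \cite[Theorems 2.4 and 2.5]{Co}; for $f=0$, \eqref{eq:cozzi} is due to \cite{DKP}. In particular, solutions of \eqref{eq:main} are continuous in $\Omega\setminus\{0\}$.

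We also use the following stability property. Suppose that $Lv_n=f_n$ in $D$, that $v_n$ and $f_n$ are locally uniformly bounded, that $v_n\to v$ and $f_n\to f$ a.e., and that $\|v_n-v\|_*\to0$. Then $Lv=f$ in $D$. Indeed, by \eqref{eq:holder} the functions $J(v_n(x)-v_n(y))$ are locally bounded in $L^{p/(p-1)}(K\dd x\dd y)$, so they converge weakly to their pointwise limit.

\subsection{The index function}
By \cite[Proposition 2.2]{LSW} and the definition of $\kappa$,
\begin{equation}\label{eq:kappa}
\kappa(\tau)\le C\tau^{-1-\sigma}\quad(0<\tau\le1),\qquad\kappa(\tau)\asymp e^{-(N+\sigma)\tau}\quad(\tau\ge1).
\end{equation}
Let $\phi\in C^2(\R)$, with $\phi'$ taking values in a compact subset of $\cA$. We set
\[
\psi(x):=e^{\phi(t)},\qquad\cL\phi(t):=|x|^\sigma\psi(x)^{1-p}L\psi(x),\qquad t=-\log|x| .
\]
Adding a constant to $\phi$ does not change $\cL\phi$. In these variables, the inversion formula \cite[Lemma 2.3]{LSW} states that, whenever $\phi'(t)\ne0$,
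\begin{equation}\label{eq:inversion}
\cL\phi(t)=\int_0^\infty\kappa(\tau)\Big[e^{N\tau}J\big(1-e^{\phi(t-\tau)-\phi(t)}\big)+e^{\sigma\tau}J\big(1-e^{\phi(t+\tau)-\phi(t)}\big)\Big]\dd\tau,
\end{equation}
and that the integral converges absolutely. For $\phi(t)=at$ this is \eqref{eq:Lambda}.

\begin{lemma}\label{lem:index}
The function $\Lambda$ is continuous on $\cA$ and tends to $-\infty$ at both ends of $\cA$. It is $C^1$ on $\cA\setminus\{0\}$, and there $\Lambda'(a)$ has the sign of $r_H-a$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:Lambda} and \eqref{eq:kappa}. For $a\ne0$, the same bounds allow differentiation under the integral:
\[
\Lambda'(a)=(p-1)\int_0^\infty\kappa(\tau)\,\tau\,|e^{a\tau}-1|^{p-2}\big(e^{(N-a(p-1))\tau}-e^{(\sigma+a)\tau}\big)\dd\tau .
\]
The last factor has the sign of $N-\sigma-ap$.
\end{proof}

\subsection{Contact with smooth functions}
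The next two lemmas are variants of results of Korvenp\"a\"a, Kuusi and Lindgren \cite{KKL}. We include proofs because our barriers may have a whole sphere of critical points. Call a function $\vp$ \emph{regular} in an open set if it is $C^2$ there and, when $p<2$, satisfies $|D^2\vp|\le C|\nabla\vp|^{2-p}$ locally.

\begin{lemma}\label{lem:PV}
Suppose that $|\nabla\vp|+|D^2\vp|\le A$ in $B(x,1)$ and, if $p<2$, also that $|D^2\vp|\le A|\nabla\vp|^{2-p}$ there. Then
\[
\Big|\int_{\rho'<|z|<\rho}J\big(\vp(x)-\vp(x+z)\big)K(z)\dd z\Big|\le C(A)\rho^{p-\sigma},\qquad0<\rho'<\rho\le1 .
\]
Consequently, if $w$ is regular in $U$ and $\|w\|_*<\infty$, then $Lw$ exists pointwise in $U$, is continuous there, and agrees with the weak $Lw$.
\end{lemma}

\begin{proof}
It suffices to bound $\int_{\Sph}J(\vp(x)-\vp(x+r\varpi))\dd\varpi$ by $Cr^p$. The integral of $J(r\nabla\vp(x)\cdot\varpi)$ vanishes, so for $p\ge2$ this follows from Taylor's formula.

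Let $p<2$ and $g:=|\nabla\vp(x)|$. By assumption, $|\nabla\vp|^{p-1}$ is Lipschitz. If $g^{p-1}\le r$, then $|\nabla\vp|^{p-1}\le Cr$ in $B(x,r)$, and the integrand is $O(r^p)$. Otherwise $|D^2\vp|\le Cg^{2-p}$ in $B(x,r)$. Since $|J(X+Y)-J(X)|\le C|X|^{p-2}|Y|$, the integral is then bounded by
\[
Cr^2g^{2-p}\int_{\Sph}|r\nabla\vp(x)\cdot\varpi|^{p-2}\dd\varpi=Cr^p .
\]
Thus the truncated integrals defining $Lw$ converge locally uniformly, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:contact}
Let $Lv=f$ in $D$, with $v$ and $f$ continuous in $D$. For an open set $U\Subset D$, write $\vp_U$ for the function equal to $\vp$ in $U$ and to $v$ elsewhere.
\begin{enumerate}
\item Let $\vp$ be regular near $\overline U$, with $v\le\vp$ in $U$ and $v<\vp$ on $\partial U$. If $Z:=\{x\in U:v(x)=\vp(x)\}$ is not empty, then $L\vp_U(x_0)\le f(x_0)$ for some $x_0\in Z$.
\item Let $U=B(x_0,\rho)$ and $\vp\in C^2(\overline U)$. If $v\le\vp$ in $U$, $v(x_0)=\vp(x_0)$ and $\nabla\vp(x_0)\ne0$, then $L\vp_U(x_0)\le f(x_0)$.
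\end{enumerate}
Both statements also hold with the inequalities reversed.
\end{lemma}

\begin{proof}
(i) Suppose that $L\vp_U>f$ on the compact set $Z$, and put $w:=\vp_U-\delta\mathbf 1_U$. There is a neighborhood $Z'\Subset U$ of $Z$ in which $Lw>f$ for all small $\delta>0$. For small $\delta$, the function $\xi:=(v-w)_+$ is nonzero and supported in $Z'$. Hence
\[
\br{Lv,\xi}-\br{Lw,\xi}=\int(f-Lw)\xi<0 .
\]
But the left-hand side is nonnegative, because $J$ is increasing.

(ii) Apply (i) to $\vp+|x-x_0|^2$ in a small ball $B(x_0,\rho')$. By Lemma \ref{lem:PV},
\[
2\int_{|y-x_0|>\rho'}J\big(v(x_0)-v(y)\big)K(x_0-y)\dd y\le f(x_0)+C(\rho')^{p-\sigma}.
\]
Now use $v\le\vp_U$ and let $\rho'\to0$. The reversed statements follow by considering $-v$.
\end{proof}

\section{Local estimates away from the origin}\label{sec:local}

We begin by bounding the tail of a solution by its value at one point.

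\begin{lemma}\label{lem:tail}
Let $v\ge0$ in $\RN$, and let $Lv=f$ near $\overline{B(z,R)}$, with $v$ and $f$ continuous there. Then
\[
\int_{|y-z|>R}\frac{v(y)^{p-1}}{|y-z|^{N+\sigma}}\dd y\le CR^{-\sigma}v(z)^{p-1}+C\sup\big\{f_-(x):x\in B(z,R),\ v(x)\le v(z)\big\}.
\]
\end{lemma}

\begin{proof}
Take $A>v(z)$, $\beta:=\max\{2,\frac p{p-1}\}$ and $U:=B(z,R)$. Let $\vp:=c_0-A(2|x-z|/R)^\beta$, where $c_0\in[0,v(z)]$ is the largest constant for which $\vp\le v$ in $\overline U$. This function is regular. All contact points lie in $B(z,R/2)$, and $v\le v(z)$ at each of them. By Lemmas \ref{lem:PV} and \ref{lem:contact}(i), at one of them
\[
f(x_0)\le CA^{p-1}R^{-\sigma}+2\int_{\RN\setminus U}J\big(v(x_0)-v(y)\big)K(x_0-y)\dd y .
\]
Insert $J(v(x_0)-v(y))\le CA^{p-1}-c\,v(y)^{p-1}$ and let $A\downarrow v(z)$.
\end{proof}

\begin{lemma}\label{lem:harnack}
Let $v\ge0$ in $\RN$ and $Lv=f$ in $B_1$. Suppose that $v$ and $f$ are continuous and that $|f|\le Av^{p-1}$ in $B_1$. Then $v\asymp\|v\|_*$ in $B_{1/2}$, with constants depending only on $N,s,p,A$.
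\end{lemma}

\begin{proof}
Fix $z\in B_{1/2}$ and $\rho\in(0,\frac14)$, and put $d(x):=\rho-|x-z|$. Let $x\in B(z,\rho)$ maximize $d^{N/(p-1)}v$, and let $R:=d(x)/6$. Then $v\le Cv(x)$ in $B(x,3R)$, so \eqref{eq:cozzi} gives
\[
v(x)\le C\inf_{B(x,R)}v+C(A\rho^\sigma)^{1/(p-1)}v(x).
\]
Fix $\rho$ so small that the last term can be absorbed. Then $d(x)^Nv(x)^{p-1}\le C\int_{B(x,R)}v^{p-1}$, and therefore $v(z)\le C\|v\|_*$.

For the other inequality, apply Lemma \ref{lem:tail} at $z$ with $R=1/16$. It shows in particular that $v(z')\le Cv(z)$ for some $z'\in B_{3/4}$ with $|z'-z|>1/8$. Apply the lemma again at $z'$. The two excluded balls are disjoint, so $\|v\|_*\le Cv(z)$.
\end{proof}

From here to the end of Section \ref{sec:classification}, $u\not\equiv0$ is a fixed solution of \eqref{eq:main} and $\mu\ne\cC$. By Lemma \ref{lem:harnack}, $u>0$ in $\Omega\setminus\{0\}$. By scaling we may assume that $\overline{B_8}\subset\Omega$.

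\begin{proposition}\label{prop:KO}
We have $u(x)\le C|x|^{-\theta}$ for $0<|x|\le6$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\alpha:=\max\{\theta,(N+\sigma)/q\}$ and $r\in(0,1)$. Let $A$ be the smallest number such that $u\le\vp:=A(|x|-r)^{-\alpha}$ for $r<|x|\le6$, and let $x_0$ be a contact point. If $|x_0|\ge4$, then $A\le C$. Otherwise put $d:=|x_0|-r$ and $U:=B(x_0,d/2)$. In $U$ we have $|\nabla\vp|\asymp Ad^{-\alpha-1}$ and $|D^2\vp|\le CAd^{-\alpha-2}$. Outside $U$ we use $J(u(x_0)-u(y))\ge-u(y)^{p-1}$. By Lemma \ref{lem:PV}, rescaled,
\[
L\vp_U(x_0)\ge-CA^{p-1}d^{-\alpha(p-1)-\sigma}-Cd^{-N-\sigma}\|u\|_*^{p-1}.
\]
Since $|x_0|\ge d$, Lemma \ref{lem:contact}(ii) yields
\[
A^qd^{-\alpha q}\le CA^{p-1}d^{-\alpha(p-1)-\sigma}+Cd^{-N-\sigma}.
\]
Here $d\le4$, and $\alpha q$ is at least as large as $\alpha(p-1)+\sigma$ and $N+\sigma$. So $A\le C$, uniformly in $r$. Hence $u\le C|x|^{-\alpha}$.

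\emph{Step 2.} It remains to consider $\alpha>\theta$. This inequality is equivalent to $q>q_0$, and it implies $\alpha<\frac N{p-1}$. Fix $b\in(\alpha,\frac N{p-1})$ and $\delta>0$. Let $A$ be the smallest number such that $u\le\vp:=A(|x|^{-\theta}+\delta|x|^{-b})$ for $0<|x|\le6$. By Step 1 there is a contact point $x_0\ne0$. If $|x_0|\ge4$, then $A\le C$. Otherwise take $U:=B(x_0,|x_0|/2)$. Since $u\le\vp$ in $B_6$ and $0<\theta<b<\frac N{p-1}$,
\[
L\vp_U(x_0)\ge-Cu(x_0)^{p-1}|x_0|^{-\sigma}-C,
\]
with $C$ independent of $A$ and $\delta$. Lemma \ref{lem:contact}(ii) gives $u(x_0)\le C|x_0|^{-\theta}$, so again $A\le C$. Let $\delta\to0$.
\end{proof}

For $t\ge0$ we define
\[
M(t):=\max_{|x|=e^{-t}}\log u(x),\qquad m(t):=\min_{|x|=e^{-t}}\log u(x).
\]

\begin{corollary}\label{cor:harnack}
For $0<r\le1$ and $r/2\le|x|\le2r$,
\begin{equation}\label{eq:mass}
u(x)^{p-1}\asymp r^{-N}\int_{B_r}u^{p-1}\dd y+r^\sigma\int_{|y|>r}\frac{u^{p-1}}{|y|^{N+\sigma}}\dd y .
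\end{equation}
Moreover, there are $a_-,a_+\in\cA$ such that, for $t,t'\ge0$,
\begin{gather}
|M(t)-m(t')|\le C(1+|t-t'|),\label{eq:lip}\\
a_-t-C\le m(t)\le M(t)\le a_+t+C.\label{eq:apm}
\end{gather}
\end{corollary}

\begin{proof}
By Proposition \ref{prop:KO}, $|Lu|\le C|x|^{-\sigma}u^{p-1}$ in $B_6\setminus\{0\}$. So \eqref{eq:mass} follows from Lemma \ref{lem:harnack} after translation and scaling, and \eqref{eq:lip} follows from \eqref{eq:mass}.

Let $H(r)$ and $G(r)$ denote the first and the second integral in \eqref{eq:mass}. That estimate gives
\[
H(r)\le C\big(H(2r)-H(r)\big),\qquad G(r)\le C\big(G(r/2)-G(r)\big).
\]
By iteration, $H(r)\le Cr^\eta$ and $G(r)\ge cr^{-\eta}$ for some small $\eta>0$. For $|x|=r$ we have $cr^\sigma G(r)\le u(x)^{p-1}\le Cr^{-N}H(2r)$, which proves \eqref{eq:apm}.
\end{proof}

\begin{corollary}\label{cor:energy}
If $u\le C|x|^{-b}$ in $B_1$ for some $b\in(0,r_H)$, then $u\in W^{s,p}_{\rm loc}(\Omega)$ and $Lu=F(x,u)$ in $\Omega$.
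\end{corollary}

\begin{proof}
By \eqref{eq:holder} and \eqref{eq:mass}, the $p$-th power of the Gagliardo seminorm of $u$ on $B_{2r}\setminus B_{r/2}$ is at most $Cr^{N-\sigma-bp}$. This is summable over $r=2^{-i/2}$, $i\ge0$. The pairs $x,y\in B_1$ with $|y|>2|x|$ contribute at most $C\int_{B_1}|x|^{-bp-\sigma}\dd x<\infty$. So $u\in W^{s,p}(B_1)$.

Next, $|F(x,u)|\le C|x|^{-\sigma-b(p-1)}$ is integrable near $0$. Let $\xi\in C_c^\infty(\Omega)$, and let $\chi\in C_c^\infty(\RN)$ equal $1$ near $0$. Since $\sigma<N$, we have $\xi\chi(\cdot/\delta)\to0$ in $W^{s,p}(\RN)$ as $\delta\to0$. Test the equation with $\xi(1-\chi(\cdot/\delta))$ and pass to the limit.
\end{proof}

\section{Barriers}\label{sec:barriers}

\subsection{Slowly varying exponents}
We measure the variation of an exponent through the increasing function
\[
j(a):=J(a)\quad\text{if }p<2,\qquad j(a):=a\quad\text{if }p\ge2 .
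\]
Its inverse is $C^1$. Let $I\subset\cA$ be a compact interval. We call $\phi\in C^2(\R)$ an \emph{$I$-profile} if $\phi'$ takes values in $I$, the zeros of $\phi'$ are isolated, and $j\circ\phi'$ is $C^1$ with bounded derivative. For $p<2$ this gives $|\phi''|\le C|\phi'|^{2-p}$. Hence $\psi=e^{\phi(t)}$ is regular in $\RN\setminus\{0\}$ for every $p$. Put
\[
\ve=\ve(I):=\tfrac12\min\big\{\sigma,\ \sigma+(p-1)\min I,\ N-(p-1)\max I\big\}>0 .
\]

\begin{lemma}\label{lem:slow}
Let $\phi$ be an $I$-profile, $t\in\R$ and $\delta>0$. If $|(j\circ\phi')'(t+\tau)|\le\delta e^{\ve|\tau|}$ for all $\tau\in\R$, then
\[
|\cL\phi(t)-\Lambda(\phi'(t))|\le C\delta,
\]
where $C$ depends only on $N,s,p,I$.
\end{lemma}

\begin{proof}
For $\tau>0$ write $\phi(t\pm\tau)-\phi(t)=\pm b_\pm\tau$. By the mean value theorem, $b_\pm\in I$ and
\[
|j(b_\pm)-j(\phi'(t))|\le\delta\tau e^{\ve\tau}.
\]
For $b\ne0$ in a bounded set we have
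\[
\frac{|\partial_bJ(1-e^{b\tau})|}{j'(b)}\le
\begin{cases}
C\tau^{p-1},&\tau\le1,\\
C\tau\big(1+e^{(p-1)b\tau}\big),&\tau\ge1 .
\end{cases}
\]
For $p\ge2$ this is immediate. For $p<2$ the quotient equals $\tau e^{b\tau}(\int_0^\tau e^{br}\dd r)^{p-2}$. The inner integral is at least $c\tau$ for $\tau\le1$, and at least $c\max\{1,e^{b\tau}\}$ for $\tau\ge1$, which gives the bound.

Now subtract from the right-hand side of \eqref{eq:inversion} the same integral for the linear function of slope $\phi'(t)$. By \eqref{eq:kappa} and the choice of $\ve$, the difference is at most
\[
C\delta\int_0^1\tau^{p-1-\sigma}\dd\tau+C\delta\int_1^\infty\tau^2e^{-\ve\tau}\dd\tau\le C\delta
\]
in absolute value. The same majorant shows that the right-hand side of \eqref{eq:inversion} is continuous in $t$. The left-hand side is continuous by Lemma \ref{lem:PV}. So \eqref{eq:inversion} also holds at the isolated zeros of $\phi'$, and the lemma follows.
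\end{proof}

Let $a\ne b$ belong to $\cA$. We call $(a,b)$ an \emph{upper pair} if $\Lambda>\mu$ at $b$ and strictly between $a$ and $b$, and if either $\Lambda(a)\ne\mu$ or $a\ne0$. A \emph{lower pair} is defined in the same way, with $\Lambda<\mu$. Given such a pair, let $I$ be the segment joining $a$ and $b$. For $h>0$ and $-\infty<S_1\le S_2\le\infty$, define $\phi$ up to a constant by
\begin{equation}\label{eq:barrier}
j(\phi')=(1-\omega)j(a)+\omega j(b),\qquad\omega:=\frac{\zeta}{1+\zeta},\qquad\zeta(t):=e^{-h(t-S_1)}+e^{h(t-S_2)} .
\end{equation}
Since $j^{-1}$ is locally Lipschitz,
\begin{equation}\label{eq:slopes}
|\phi'-a|\le C\omega,\qquad|\phi'-b|\le C(1-\omega).
\end{equation}

\begin{lemma}\label{lem:barrier}
There are $c_1>0$ and $h_0\in(0,\ve/2]$, independent of $S_1$ and $S_2$, with the following property. For $h\le h_0$, the function $\phi$ in \eqref{eq:barrier} is an $I$-profile, $|\cL\phi-\Lambda(\phi')|\le Ch\omega$, and
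\[
\cL\phi-\mu\ge c_1\omega\quad\text{for an upper pair},\qquad\cL\phi-\mu\le-c_1\omega\quad\text{for a lower pair}.
\]
\end{lemma}

\begin{proof}
Since $\zeta$ is strictly convex, $\phi'$ has at most two zeros. We have $|\omega'|\le h\omega$, and so $|\omega'(t+\tau)|\le h\omega(t)e^{h|\tau|}$. Lemma \ref{lem:slow} gives the first estimate.

As a function of $\omega\in[0,1]$, the quantity $\Lambda(\phi')-\mu$ is continuous and has a strict sign on $(0,1]$. If it vanishes at $\omega=0$, then $a\ne0$ by definition, and $a\ne r_H$ because $\mu\ne\cC$. In that case its derivative at $\omega=0$ is nonzero, by Lemma \ref{lem:index}. Hence $|\Lambda(\phi')-\mu|\ge2c_1\omega$ with $c_1$ independent of $h$. Choose $h_0$ so that $Ch_0\le c_1$.
\end{proof}

\subsection{Comparison on annuli}
The next lemma is where the nonlocal equation is reduced to an inequality on an interval.

\begin{lemma}\label{lem:annulus}
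Let $\phi$ be an $I$-profile, let $0\le T_1<T_2\le\infty$, and put $d(t):=\min\{t-T_1,T_2-t\}$. There is a constant $C_1$, depending only on $u$ and $I$, with the following properties.
\begin{enumerate}
\item Suppose that the maximum points of $M-\phi$ on $[T_1,T_2]$ form a nonempty compact subset of $\{d\ge1\}$. Then at one of them
\[
\cL\phi(t)-\mu+e^{\nu(M(t)-\theta t)}\le C_1e^{-\ve d(t)}.
\]
\item Suppose that the minimum points of $m-\phi$ on $[T_1,T_2]$ form a nonempty compact subset of $\{d\ge1\}$. Then at one of them
\[
\cL\phi(t)-\mu+e^{\nu(m(t)-\theta t)}\ge-C_1e^{-\ve d(t)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat $T_2<\infty$, since the other case follows by letting $T_2\to\infty$. Put $\rho:=e^{-T_2}$, $R:=e^{-T_1}$ and $U:=\{\rho<|x|<R\}$.

(i) Add a constant to $\phi$ so that the maximum is $0$. Lemma \ref{lem:contact}(i) gives a contact point $x_0$, with $|x_0|=e^{-t}$, at which $L\psi_U(x_0)\le F(x_0,u(x_0))$. Also
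\[
L\psi(x_0)-L\psi_U(x_0)\le2\int_{\RN\setminus U}\big(u(x_0)^{p-1}+u(y)^{p-1}\big)K(x_0-y)\dd y .
\]
Since $u\le\psi$ on $\partial U$, \eqref{eq:mass} gives
\begin{equation}\label{eq:outside}
\int_{B_\rho}u^{p-1}\le C\rho^Ne^{(p-1)\phi(T_2)},\qquad\int_{|y|>R}\frac{u^{p-1}}{|y|^{N+\sigma}}\le CR^{-\sigma}e^{(p-1)\phi(T_1)} .
\end{equation}
Because $d(t)\ge1$, we have $K(x_0-y)\le C\max\{|x_0|,|y|\}^{-N-\sigma}$ outside $U$. Therefore $|x_0|^\sigma u(x_0)^{1-p}(L\psi-L\psi_U)(x_0)$ is at most
\[
Ce^{-N(T_2-t)}\big(1+e^{(p-1)(\phi(T_2)-\phi(t))}\big)+Ce^{-\sigma(t-T_1)}\big(1+e^{(p-1)(\phi(T_1)-\phi(t))}\big)\le C_1e^{-\ve d(t)} .
\]
It remains to note that $|x_0|^\sigma u(x_0)^{1-p}F(x_0,u(x_0))=\mu-e^{\nu(M(t)-\theta t)}$.

(ii) Now $\psi$ touches $u$ from below. Since $u\ge0$,
\[
L\psi_U(x_0)-L\psi(x_0)\le2\int_{\RN\setminus U}\big(u(x_0)^{p-1}+\psi(y)^{p-1}\big)K(x_0-y)\dd y .
\]
The bounds \eqref{eq:outside} hold with $\psi$ in place of $u$, because $\phi'$ takes values in $I$. We conclude as before.
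\end{proof}

The gain in Lemma \ref{lem:barrier} dominates the error in Lemma \ref{lem:annulus}, except near the endpoints. Indeed, let $\Delta\ge0$ and $T_1-\Delta\le S_1\le S_2\le T_2+\Delta$. Then $\omega(t)\ge\frac12e^{-h(\Delta+d(t))}$ on $[T_1,T_2]$. As $h\le\ve/2$, there is $D_\Delta\ge1$, independent of the $S_i$ and the $T_i$, such that
\begin{equation}\label{eq:collar}
c_1\omega(t)\ge2C_1e^{-\ve d(t)}\qquad\text{whenever }d(t)\ge D_\Delta .
\end{equation}

\begin{proposition}\label{prop:three}
Let $0\le S_1\le S_2\le T<\infty$. Let $P$ be the continuous function with $P(0)=0$ that has slope $a$ on $(S_1,S_2)$ and slope $b$ elsewhere.
\begin{enumerate}
\item If $(a,b)$ is an upper pair, then $M-P\le C+(M(T)-P(T))_+$ on $[0,T]$.
\item If $(a,b)$ is a lower pair and $a,b<\theta$, then $m-P\ge-C-(m(T)-P(T))_-$ on $[0,T]$.
\end{enumerate}
The constant $C$ does not depend on $S_1$, $S_2$ or $T$.
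\end{proposition}

\begin{proof}
Fix $h\le h_0$, and in case (ii) require also that $h\le\nu(\theta-\max\{a,b\})$. Take $\phi$ as in \eqref{eq:barrier}, with $\phi(0)=0$. The integral of $\omega$ over $(S_1,S_2)$ and that of $1-\omega$ over its complement are at most $2/h$. So $|\phi-P|\le C$ by \eqref{eq:slopes}. We use Lemma \ref{lem:annulus} on $[0,T]$, and \eqref{eq:collar} with $\Delta=0$.

(i) If all maximum points of $M-\phi$ satisfied $d\ge D_0$, then Lemmas \ref{lem:barrier} and \ref{lem:annulus}(i) would contradict \eqref{eq:collar}. So one of them lies within $D_0$ of $0$ or of $T$, and \eqref{eq:lip} gives the claim.

(ii) If some minimum point of $m-\phi$ lies within $D_0$ of an endpoint, we conclude in the same way. Otherwise, Lemmas \ref{lem:barrier} and \ref{lem:annulus}(ii) together with \eqref{eq:collar} give a minimum point $t$ at which
\[
e^{\nu(m(t)-\theta t)}\ge\tfrac12c_1\omega(t)\ge ce^{-ht}.
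\]
At this point $m(t)\ge(\theta-h/\nu)t-C\ge P(t)-C$.
\end{proof}

\section{Asymptotics at the origin and proofs of the main results}\label{sec:proofs}

\subsection{From bounds to limits}
We first consider the exponents $\mu_1$ and $\mu_2$, when the absorption is of lower order.

\begin{proposition}\label{prop:root}
Let $\mu<\cC$, and let $a\in\{\mu_1,\mu_2\}$ satisfy $a\ne0$ and $a<\theta$. If $u\asymp|x|^{-a}$ in $B_1$, then $|x|^au(x)$ has a finite positive limit as $x\to0$.
\end{proposition}

\begin{proof}
Let $k:=\liminf_{x\to0}|x|^au(x)$, realized along points $x_n$ with $|x_n|=r_n=e^{-T_n}\downarrow0$. The functions $v_n:=r_n^au(r_n\,\cdot)$ satisfy
\[
Lv_n=\mu|x|^{-\sigma}v_n^{p-1}-r_n^{\nu(\theta-a)}v_n^q,\qquad v_n\le C|x|^{-a}\qquad\text{in }B_{1/r_n}\setminus\{0\}.
\]
The complement of $B_{1/r_n}$ contributes $O(r_n^{\sigma+a(p-1)})=o(1)$ to $\|v_n\|_*^{p-1}$. By Section \ref{sec:weak}, a subsequence converges locally uniformly in $\RN\setminus\{0\}$ to a solution $v$ of $Lv=\mu|x|^{-\sigma}v^{p-1}$. We have $v\ge\vp:=k|x|^{-a}$, with equality at some $x_0\in\Sph$. For a small ball $U$ centered at $x_0$, Lemma \ref{lem:contact}(ii) gives
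\[
L\vp_U(x_0)\ge\mu k^{p-1}=L\vp(x_0).
\]
Since $J$ is strictly increasing, $v=\vp$ outside $U$. Shrinking $U$, we get $v=\vp$. Thus
\begin{equation}\label{eq:good}
M(T_n+\tau)-a(T_n+\tau)\to\log k\qquad\text{locally uniformly in }\tau\in\R .
\end{equation}

It remains to control the gaps between the $T_n$. Fix $\Delta>0$ and let $n<n'$. Use \eqref{eq:barrier} with the upper pair $(a,r_H)$, $h=h_0$, $S_1=T_n-\Delta$ and $S_2=T_{n'}+\Delta$. By \eqref{eq:slopes}, the oscillation of $\phi(t)-at$ on $[T_n,T_{n'}]$ is at most $Ce^{-h\Delta}$. By Lemmas \ref{lem:barrier} and \ref{lem:annulus}(i) and \eqref{eq:collar}, the maximum of $M-\phi$ on this interval is attained within $D_\Delta$ of an endpoint. Let $n'\to\infty$ and then $n\to\infty$. From \eqref{eq:good} we obtain
\[
\limsup_{t\to\infty}\big(M(t)-at\big)\le\log k+Ce^{-h\Delta}.
\]
Finally let $\Delta\to\infty$.
\end{proof}

At the exponent $\theta$, the absorption fixes the constant.

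\begin{proposition}\label{prop:theta}
Let $\theta<\frac N{p-1}$. Then
\begin{equation}\label{eq:limsup}
\limsup_{x\to0}\big(|x|^\theta u(x)\big)^\nu\le\big(\mu-\Lambda(\theta)\big)_+ .
\end{equation}
Suppose in addition that $\liminf_{t\to\infty}m(t)/t\ge\theta$. If $\Lambda(\theta)<\mu$, then $|x|^\theta u(x)\to\ell$. If $\mu<\cC$ and $\theta=\mu_1$, then \eqref{eq:log} holds.
\end{proposition}

\begin{proof}
Let $I\subset(0,\frac N{p-1})$ be a compact interval with $\theta$ in its interior. If $\theta=\mu_1$, take $I\subset(0,r_H)$. Let $\gamma\in\{0,1/\nu\}$, $\delta\in(0,1/\nu)$ and $\br t:=(t_0^2+t^2)^{1/2}$. Define
\[
\pi_T(t):=\delta\Big(\log\br t-\frac tT\Big),\qquad\phi_\pm(t):=\theta t-\gamma\log\br t\mp\pi_T(t).
\]
Fix $t_0$ so large that $\phi_\pm$ are $I$-profiles for all large $T$. We have $|\phi_\pm''(t+\tau)|\le C\br t^{-2}(1+|\tau|)^2$, so Lemma \ref{lem:slow} gives $\cL\phi_\pm=\Lambda(\phi'_\pm)+O(\br t^{-2})$, uniformly in $T$. Moreover $\pi_T(T)\to\infty$ as $T\to\infty$, and the inequality $\log y\le y-1$ gives
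\begin{equation}\label{eq:pi}
\pi_T(t)\le\pi_T(T)+\delta t_0/T\qquad(t\ge0).
\end{equation}

\emph{Upper bounds.} Put $g(t):=M(t)-\theta t+\gamma\log\br t$. We may assume that $\limsup g>-\infty$. Let $T\to\infty$ along a sequence with $g(T)\to\limsup g$. By Proposition \ref{prop:KO}, $M-\phi_+=g+\pi_T$ tends to $-\infty$ as $t\to\infty$, so it has a maximum on $[0,\infty)$. This maximum is at least $g(T)+\pi_T(T)$, which tends to infinity. Hence all maximum points tend to infinity with $T$. By \eqref{eq:pi}, each maximum point $t$ satisfies $g(T)\le g(t)+o(1)$. By Lemma \ref{lem:annulus}(i), at one of them
\begin{equation}\label{eq:pen}
e^{\nu(M(t)-\theta t)}\le\mu-\Lambda\Big(\theta-(\gamma+\delta)\frac t{\br t^2}+\frac\delta T\Big)+\frac C{t^2}.
\end{equation}
With $\gamma=0$ this proves \eqref{eq:limsup}. If $\theta=\mu_1$, take $\gamma=1/\nu$. Since $\Lambda$ increases on $I$, the right-hand side of \eqref{eq:pen} is at most $(\Lambda'(\theta)(\gamma+\delta)+o(1))/t$. So $\limsup e^{\nu g}\le\Lambda'(\theta)(\gamma+\delta)$. Letting $\delta\to0$ gives the upper bound in \eqref{eq:log}.

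\emph{Lower bounds.} Now put $g(t):=m(t)-\theta t+\gamma\log\br t$, with $\gamma=0$ if $\Lambda(\theta)<\mu$ and $\gamma=1/\nu$ if $\theta=\mu_1$. By the first part, $g$ is bounded above. Let $T\to\infty$ along a sequence with $g(T)\to\liminf g$. By the additional assumption, $m-\phi_-=g-\pi_T$ tends to $+\infty$ as $t\to\infty$. As before, its minimum points tend to infinity with $T$ and satisfy $g(t)\le g(T)+o(1)$. By Lemma \ref{lem:annulus}(ii), at one of them
\[
e^{\nu(m(t)-\theta t)}\ge\mu-\Lambda\Big(\theta-(\gamma-\delta)\frac t{\br t^2}-\frac\delta T\Big)-\frac C{t^2}.
\]
For $\gamma=0$ the right-hand side tends to $\ell^\nu$. For $\theta=\mu_1$ it is at least $(\Lambda'(\theta)(\gamma-\delta)-o(1))/t$. Letting $\delta\to0$, we obtain the matching lower bounds.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:FV} and \ref{thm:Hardy}}\label{sec:classification}

\begin{proof}[Proof of Theorem \ref{thm:Hardy}]
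\emph{Step 1: a criterion for the exponent $\theta$.} Suppose that, for every $b<\min\{\theta,\frac N{p-1}\}$ close to this minimum, there is $a<b$ such that
\begin{equation}\label{eq:crit}
(a,b)\text{ is a lower pair}\qquad\text{and}\qquad m(t)-at\to\infty\ \text{ as }t\to\infty .
\end{equation}
Apply Proposition \ref{prop:three}(ii) with $S_2=T$. Letting $T\to\infty$ and then $S_1\to\infty$, we get $m(t)\ge bt-C$ for all $t\ge0$. In view of \eqref{eq:apm}, this forces
\begin{equation}\label{eq:fast}
\theta<\frac N{p-1}\qquad\text{and}\qquad\liminf_{t\to\infty}\frac{m(t)}t\ge\theta .
\end{equation}

\emph{Step 2: cases \textup{(ii)} and \textup{(iii)}.} Here $\Lambda<\mu$ on $\cA\cap(-\infty,\theta)$. By \eqref{eq:apm}, condition \eqref{eq:crit} holds for any $a\in\cA$ below $\min\{a_-,b\}$. So \eqref{eq:fast} holds, and Proposition \ref{prop:theta} gives the conclusion.

From now on let $\mu<\cC$ and $\theta>\mu_1$, and put
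\[
k:=\liminf_{x\to0}|x|^{\mu_2}u(x)\in[0,\infty].
\]
If $\theta<\mu_2$, then $k=0$ by Proposition \ref{prop:KO}. If $\theta=\mu_2$, then $k=0$ by \eqref{eq:limsup}. Thus $k>0$ implies $\theta>\mu_2$. Recall also that $M-m$ is bounded.

\emph{Step 3: $k=\infty$.} Condition \eqref{eq:crit} holds with $a=\mu_2$. So \eqref{eq:fast} and Proposition \ref{prop:theta} give (c).

\emph{Step 4: $0<k<\infty$.} Apply Proposition \ref{prop:three}(i) to $(\mu_2,r_H)$ with $S_1=0$ and $S_2=T$. Let $T\to\infty$ along a sequence on which $M(T)-\mu_2T$ is bounded. This gives $M(t)\le\mu_2t+C$, so $u\asymp|x|^{-\mu_2}$ in $B_1$. Proposition \ref{prop:root} gives (b).

\emph{Step 5: $k=0$.} For $b\in(\mu_1,\mu_2)$, apply Proposition \ref{prop:three}(i) to $(\mu_2,b)$ with $S_2=T$. Let $T\to\infty$ along a sequence with $M(T)-\mu_2T\to-\infty$, and then let $S_1\to\infty$. We obtain
\begin{equation}\label{eq:allb}
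M(t)\le bt+C_b\qquad\text{for every }b\in(\mu_1,\mu_2).
\end{equation}

Suppose that $\mu\ne0$, so that $\mu_1\ne0$. By \eqref{eq:allb}, $M(t)-r_Ht\to-\infty$. Apply Proposition \ref{prop:three}(i) to $(\mu_1,r_H)$ with $S_1=0$. Letting $T\to\infty$ and then $S_2\to\infty$, we get $M(t)\le\mu_1t+C$. Next take $b\in\cA$ below $\min\{a_-,\mu_1\}$, so that $m(t)-bt\to\infty$. Proposition \ref{prop:three}(ii) for $(\mu_1,b)$, with $S_1=0$ and the same limits, gives $m(t)\ge\mu_1t-C$. Now (a) follows from Proposition \ref{prop:root}.

Suppose that $\mu=0$. By \eqref{eq:allb} and Corollary \ref{cor:energy}, $Lu=-u^q$ in $\Omega$, and $u^q\in L^r_{\rm loc}(\Omega)$ for every $r<\infty$. For all $p>1$, a weak solution whose right-hand side lies in $L^r_{\rm loc}$ with $r>N/\sigma$ is locally bounded; see \cite[Theorem 3.8]{BP} and \cite[Theorem 3.2]{BLS}. So $u$ is continuous in $\Omega$ by \eqref{eq:holder}, and $u(0)>0$ by Lemma \ref{lem:harnack}. This is (a).
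\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FV}]
The zero solution falls under (i). Otherwise we apply Theorem \ref{thm:Hardy}(i) with $\mu_1=0$ and $\mu_2=\frac{N-\sigma}{p-1}$. The inequalities $\theta>\mu_2$ and $\theta<\frac N{p-1}$ are equivalent to $q<q_1$ and $q>q_0$, respectively. In case (a), the singularity is removable by Step 5 above.
\end{proof}

\subsection{The Dirichlet problem}
Let $\Omega$ be bounded and Lipschitz, and let $\mu<\cC$. Then $C_c^\infty(\Omega)$ is dense among the functions of $W^{s,p}(\RN)$ that vanish outside $\Omega$. So we may test the equation with any such function that vanishes near $0$.

The following comparison principle is a form of \cite[Lemma 2.8]{LSW} adapted to absorption and to singular solutions.

\begin{lemma}\label{lem:comparison}
Let $u$ be a Dirichlet solution. Let $w\ge0$ belong to $W^{s,p}_{\rm loc}\cap L^\infty_{\rm loc}(\RN\setminus\{0\})$, with $\|w\|_*<\infty$. Suppose that $w>0$ and $Lw\ge F(x,w)$ in $\Omega\setminus\{0\}$. If $u\le w$ near $0$, then $u\le w$ in $\RN$.
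\end{lemma}

\begin{proof}
For $\delta>0$ put $U:=u+\delta$, $W:=w+\delta$ and $\xi:=(U^p-W^p)_+$. The functions $\xi/U^{p-1}$ and $\xi/W^{p-1}$ vanish near $0$ and outside $\Omega$, and they are admissible test functions. We claim that the integrand of
\[
\br{Lu,\xi/U^{p-1}}-\br{Lw,\xi/W^{p-1}}
\]
is nonnegative. If $\xi(x)$ and $\xi(y)$ are both positive, this follows by adding the discrete Picone inequality \cite[Proposition 4.2]{BF}
\[
J\big(U(x)-U(y)\big)\Big(\frac{W(x)^p}{U(x)^{p-1}}-\frac{W(y)^p}{U(y)^{p-1}}\Big)\le|W(x)-W(y)|^p
\]
to the same inequality with $U$ and $W$ exchanged. If $\xi(x)>0=\xi(y)$, the integrand is
\[
\xi(x)\Big[J\Big(1-\frac{U(y)}{U(x)}\Big)-J\Big(1-\frac{W(y)}{W(x)}\Big)\Big]K(x-y)\ge0 .
\]
The remaining cases are symmetric or trivial. Therefore
\[
\int_\Omega\xi\Big(\frac{F(x,u)}{U^{p-1}}-\frac{F(x,w)}{W^{p-1}}\Big)\ge0 .
\]
As $\delta\to0$, dominated convergence gives $\int_\Omega(u^p-w^p)_+(w^\nu-u^\nu)\ge0$. Hence $u\le w$.
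\end{proof}

\begin{lemma}\label{lem:sub}
Let $\theta>\mu_2$. There are $\delta_0>0$ and a radially decreasing function $\Psi\le|x|^{-\mu_2}$, regular in $\RN\setminus\{0\}$, with the following properties: $|x|^{\mu_2}\Psi\to1$ at the origin, $\Psi>0$ on $\overline{B_1}\setminus\{0\}$, $\Psi$ has a finite negative limit at infinity, and
\[
L(\delta\Psi)\le F(x,\delta\Psi_+)\quad\text{in }\RN\setminus\{0\}\qquad\text{for }0<\delta\le\delta_0 .
\]
\end{lemma}

\begin{proof}
Choose $b\in(\mu_2,\frac N{p-1})$ with $\Lambda(b)<0$. Take $\phi$ as in \eqref{eq:barrier} for the lower pair $(\mu_2,b)$, with $S_1=0$ and $S_2=\infty$, so that $\omega=(1+e^{ht})^{-1}$. Let $h\le\min\{h_0,\mu_2,\nu(\theta-\mu_2)\}$ be small. The function $\phi(t)-\mu_2t$ increases to a finite limit as $t\to\infty$, and we normalize this limit to be $0$. By Lemma \ref{lem:barrier}, $\cL\phi\le\mu-c_1\omega$ on $\R$, and $\cL\phi\le\Lambda(b)/2$ on some half-line $t\le t_1$.

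Put $\Psi:=\psi-\eta$ with $\eta>0$ small, so that $L\Psi=L\psi$. We claim that
\begin{equation}\label{eq:strict}
L\Psi\le|x|^{-\sigma}\big(\mu\Psi_+^{p-1}-c\,\omega\psi^{p-1}\big).
\end{equation}
This is clear if $\mu\le0$, because $\Psi_+\le\psi$. If $\mu>0$, it is clear for $t\le t_1$. For $t\ge t_1$ we have $\eta/\psi\le C\eta e^{-\mu_2t}\le C\eta\omega$. Hence $\psi^{p-1}-\Psi^{p-1}\le C\eta\omega\psi^{p-1}$, and \eqref{eq:strict} holds for small $\eta$.

On the bounded set $\{\Psi>0\}$ we have $|x|^\sigma\psi^\nu\le|x|^{\nu(\theta-\mu_2)}\le C\omega$. So for small $\delta$, the last term of \eqref{eq:strict} absorbs $\delta^\nu\Psi_+^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Dir}]
\emph{Step 1: nonzero solutions are weakly or strongly singular.} Let $u\not\equiv0$ be a Dirichlet solution that is not of type (b) or (c) in Theorem \ref{thm:Hardy}(i). By that theorem, $u\le C|x|^{-\mu_1}$ near $0$. Corollary \ref{cor:energy} gives $u\in W^{s,p}(\RN)$ and $Lu=F(x,u)$ in $\Omega$. We have $|F(x,u)|\le C|x|^{-\sigma}u^{p-1}$, so by density and the Hardy inequality we may test with $u$. This yields
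\[
\cC\int\frac{u^p}{|x|^\sigma}\le\br{Lu,u}=\mu\int\frac{u^p}{|x|^\sigma}-\int u^{q+1},
\]
which is impossible. This settles the case $\theta\le\mu_2$. From now on, $\theta>\mu_2$.

\emph{Step 2: uniqueness and monotonicity.} Let $u,v$ be nonzero Dirichlet solutions with $\limsup_{x\to0}u/v\le1$. For $\lambda>1$, Lemma \ref{lem:comparison} applies to $w=\lambda v$. Hence $u\le v$. So for each $k$ there is at most one $u_k$, the family is increasing in $k$, and there is at most one solution of type (c).

\emph{Step 3: existence of $u_k$.} Choose $\lambda$ so large that $\delta:=k\lambda^{\mu_2-\theta}\le\delta_0$ and that $V:=\delta\lambda^\theta\Psi(\lambda\,\cdot)$ is negative outside a compact subset of $\Omega$. Put $w:=k|x|^{-\mu_2}$. Then $V_+\le w$ and $V/w\to1$ at the origin. Away from the origin, $LV\le F(x,V_+)$ and $Lw\ge F(x,w)$.

Let $\widetilde F(x,v):=F(x,\min\{w(x),\max\{v,V_+(x)\}\})$ and $\Omega_n:=\Omega\setminus\overline{B_{1/n}}$. Among the functions $v=V_++\xi$, where $\xi\in W^{s,p}(\RN)$ vanishes outside $\Omega_n$, minimize
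\[
\frac1p\iint\big(|v(x)-v(y)|^p-|V_+(x)-V_+(y)|^p\big)K(x-y)\dd x\dd y-\int_{\Omega_n}\int_0^{v(x)}\widetilde F(x,r)\dd r\dd x .
\]
The function $V_+$ is Lipschitz away from $0$ and $\|V_+\|_*<\infty$. So the first term is finite, convex and coercive in $\xi$. The second term is weakly continuous and grows at most linearly, since $\widetilde F$ is bounded on $\Omega_n\times\R$. Thus a minimizer $v_n$ exists, and $Lv_n=\widetilde F(x,v_n)$ in $\Omega_n$.

We now use the monotonicity of $J$ three times. Testing with $(V-v_n)_+$ gives $v_n\ge V$, and testing with $(v_n-w)_+$ gives $v_n\le w$. On $\{v_n<0\}$ we then have $V<0$ and $\widetilde F(x,v_n)=0$, so testing with $(v_n)_-$ gives $v_n\ge0$. Hence $V_+\le v_n\le w$ and $Lv_n=F(x,v_n)$ in $\Omega_n$.

For $0\le\chi\in C_c^\infty(\RN\setminus\{0\})$, testing with $\chi^pv_n$ bounds $\chi v_n$ in $W^{s,p}(\RN)$, uniformly for large $n$. By Section \ref{sec:weak}, a subsequence converges to a Dirichlet solution between $V_+$ and $w$. This is $u_k$.

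\emph{Step 4: the limit $k\to\infty$.} Suppose that $q>q_0$. Lemma \ref{lem:comparison} gives $u_k\le\ell|x|^{-\theta}$. As in Step 3, $u_\infty$ is a Dirichlet solution. It dominates every $u_k$, so it is of type (c). Together with Steps 1 and 2, this proves (i).

Suppose that $q\le q_0$. By Step 1 and Theorem \ref{thm:Hardy}, the $u_k$ are the only nonzero Dirichlet solutions. For large $\lambda$ and $k=\delta_0\lambda^{\theta-\mu_2}$, Step 3 gives $u_k\ge\delta_0\lambda^\theta\Psi(\lambda\,\cdot)$. Taking $\lambda=1/|x|$, we find that $\sup_ku_k(x)\ge c|x|^{-\theta}$ near $0$. Since $\theta(p-1)\ge N$, monotone convergence shows that $\int_{B_r}u_k^{p-1}\to\infty$ for every $r>0$. If $u_k(z)$ stayed bounded at some $z\in\Omega\setminus\{0\}$, then Lemma \ref{lem:tail} would bound these integrals for small $r$. This contradiction proves (ii).
\end{proof}

\end{document}
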